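\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tv}{\widetilde{\hat v}}
\newcommand{\tr}{{\rm tr}}
\begin{document}

\begin{center}
{\LARGE A Complete Superfield ADHM Construction\\[1ex]
and $\cN$-Extended Super Instantons}\\[2em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a superfield ADHM construction for anti-self-dual ${\rm U}(n)$ super Yang-Mills fields with any number $\cN$ of supersymmetries, on ordinary or non(anti)commutative superspace. We prove that it yields every framed super instanton of charge $k$ exactly once. The construction uses a ${\rm GL}(k)$ connection along the Grassmann directions. On ordinary superspace we reduce it to explicit matrix equations and find all component fields in closed form. For the self-dual $\cN=4$ theory, the super instantons are precisely the critical points of the D-instanton action. The known construction, which is linear in $\theta$, is shown to be complete for $\cN=1$, with or without deformation, and to miss solutions for every $\cN\ge2$ unless $(n,k)=(2,1)$.
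\end{abstract}

\section{Introduction}

The ADHM construction \cite{ADHM} produces instantons from matrices, and it produces all of them \cite{CoGo,DoKr}. The second property is what allows an integral over instantons to be replaced by a matrix integral (see \cite{Review} for a review). In a supersymmetric theory the gauge field is accompanied by fermion zero modes and, for $\cN\ge2$, by further fields which these modes source. One would like a construction of the whole supermultiplet that has both properties.

Superfield versions of the construction go back to Semikhatov and Volovich \cite{Sem,Vo}. Siegel gave a superconformal formulation for $\cN\le4$ \cite{Si}, and a D-brane interpretation is discussed in \cite{LeSa}. For $\cN=1$, Araki, Takashima and Watamura \cite{ATW1} found how to reach the Wess-Zumino (WZ) gauge and recovered the known component solutions. They then treated non(anti)commutative $\cN=1$ superspace \cite{Sei,ATW2}, reproducing the deformed constraints of \cite{BFPL}. These works use a zero-dimensional Dirac operator of the form
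\begin{equation}
\hat\Delta_\alpha=\Delta_\alpha(x)+\theta_\alpha^I\cM_I ,
\label{linear}
\end{equation}
and we call this the linear construction. They show that it gives solutions, but do not prove that it gives all of them. Simply adding higher powers of $\theta$ to (\ref{linear}) does not work, since the super ADHM constraint then ceases to imply self-duality \cite{Sa}.

Other parts of the picture are known from the component formalism. The $\cN=2$ scalar field has an ADHM expression, and Dorey, Khoze and Mattis assembled the $\cN=2$ moduli and their constraints into superfields \cite{DKM}. For $\cN=4$, iterating the field equations gives an approximate solution with a four-fermion action, which also arises from the D($-1$)-D3 system \cite{DHKMV,BVN,Review}. To our knowledge there has been no classification of exact super instantons for $\cN\ge3$, and no completeness proof on deformed superspace for any $\cN$.

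In this paper we obtain a complete construction for all $\cN$ and all constant deformations of the chiral Grassmann coordinates, with vacuum expectation values allowed. We let the ADHM data depend on $\theta$ nonlinearly and subject them to a first order equation containing a ${\rm GL}(k)$ connection. This equation is an odd analogue of the equation for a triholomorphic map into the instanton moduli space, whose relation to higher dimensional instantons is familiar in the bosonic setting \cite{FKS}. Without deformation, the classification reduces to four matrix equations, (\ref{M1}) and (\ref{M2}), whose form does not depend on $\cN$. They also tell us exactly which solutions the linear construction misses.

In section 2 we define super instantons and give the construction. Its completeness is proved in section 3. In section 4 we pass to the WZ gauge and derive the matrix equations and the component fields. Section 5 compares the result with the linear construction, and section 6 contains conclusions and discussion. Appendix A fixes the notation. Appendices B and C prove the linear statements used in the text.

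\section{The covariant super ADHM construction}

\subsection{The super anti-self-duality condition}

Chiral superspace has central coordinates $x^{\alpha\dot\alpha}$ and odd coordinates $\theta^{\alpha I}$, $I=1,\dots,\cN$, with
\begin{equation}
\{\theta^{\alpha I},\theta^{\beta J}\}=C^{\alpha I,\beta J}.
\end{equation}
Here $C$ is any constant symmetric matrix, and all products are star products. Component fields take values in a finitely generated complex Grassmann algebra $\Lambda$. Let $\cA$ be the algebra generated by $\Lambda$ and the $\theta$'s. The derivatives $\partial_{\alpha I}=\partial/\partial\theta^{\alpha I}$ are anticommuting derivations of $\cA$.

We denote by $\cJ$ the ideal generated by the odd elements of $\Lambda$ and, when $C=0$, also by the $\theta$'s. It is nilpotent, so every expansion in powers of $\cJ$ terminates.

To avoid signs we contract indices with auxiliary constants $\xi=(\xi^{\dot\alpha},\xi^I)$, where the $\xi^{\dot\alpha}$ are even and the $\xi^I$ are new Grassmann generators. For a connection $\phi$ we put
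\begin{equation}
\nabla_{\alpha\xi}=\xi^{\dot\alpha}(\partial_{\alpha\dot\alpha}+\phi_{\alpha\dot\alpha})
+\xi^I(\partial_{\alpha I}+\phi_{\alpha I}).
\end{equation}
The super anti-self-duality (ASD) condition is
\begin{equation}
[\nabla_{\alpha\xi},\nabla_{\beta\xi'}]=\ep_{\alpha\beta}F(\xi,\xi').
\label{SASD}
\end{equation}
For $\cN=1$ this is the chiral form of the condition studied in \cite{ATW1,ATW2}. For $C=0$ it is equivalent to the component equations of $\cN$-extended self-dual Yang-Mills theory \cite{DeOg}. These are a truncation of the full super Yang-Mills equations for $\cN\le3$. They are Siegel's equations \cite{Si4} for $\cN=4$, and they include higher spin fields for $\cN>4$.

Fix an ordinary ${\rm U}(n)$ instanton $A$ of charge $k\ge1$, framed at infinity. Outside a ball we always use the singular gauge, in which $A=O(|x|^{-3})$. Let $S^{-s}$ be the space of smooth fields whose derivatives of order $j$ are $O(|x|^{-s-j})$ for all $j\ge0$, and choose $0<s<2$. Fix also an $x$-independent solution $\phi^\infty_{\alpha I}(\theta)$ of (\ref{SASD}) with $\phi^\infty_{\alpha\dot\alpha}=0$. It carries the vacuum expectation values and may be zero.

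A \emph{super instanton over $A$} is a smooth solution of (\ref{SASD}) such that
\begin{equation}
\phi_{\alpha\dot\alpha}\equiv A_{\alpha\dot\alpha}\ \ {\rm mod}\ \cJ,\qquad
\phi_{\alpha\dot\alpha}\in S^{-1-s},\qquad
\phi_{\alpha I}-\phi^\infty_{\alpha I}\in S^{-s}.
\label{bc}
\end{equation}
Two of them are identified if they differ by a gauge transformation $X(x,\theta)$ with $X\equiv1$ mod $\cJ$ and $X-1\in S^{-s}$. We impose reality only on $A$. The configurations that are real under the $\ddagger$-conjugation of \cite{ATW1} are therefore among those we classify.

\subsection{The ordinary ADHM construction}

Let $V$ be the space of quadruples $h=(\omega,\tilde\omega,B^{\dot1},B^{\dot2})$ of matrices of sizes $k\times n$, $n\times k$, $k\times k$ and $k\times k$. In matrix products we write
\begin{equation}
h=\begin{pmatrix}\omega&B^{\dot1}&B^{\dot2}\end{pmatrix},\qquad
\tilde h=\begin{pmatrix}\tilde\omega\\ B^{\dot2}\\ -B^{\dot1}\end{pmatrix},\qquad
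\mu(h,h')=h\tilde h'+h'\tilde h .
\end{equation}
A pair $Y=(Y^{(n)},Y^{(k)})\in{\rm gl}(n)\oplus{\rm gl}(k)$ acts on $V$ by
\begin{equation}
Y\cdot h=Y^{(k)}h-h\underline Y,\qquad
\widetilde{Y\cdot h}=\underline Y\tilde h-\tilde hY^{(k)},
\end{equation}
where $\underline Y={\rm diag}(Y^{(n)},Y^{(k)},Y^{(k)})$. It follows that
\begin{equation}
\mu(Y\cdot h,h')+\mu(h,Y\cdot h')=[Y^{(k)},\mu(h,h')].
\label{equiv}
\end{equation}
The elements $b_{\dot1}=(0,0,1,0)$ and $b_{\dot2}=(0,0,0,1)$ obey $Y\cdot b_{\dot\alpha}=0$ and $\mu(b_{\dot\alpha},h)=0$.

For $a_\alpha\in V$ put $\Delta_\alpha=a_\alpha+x_\alpha{}^{\dot\alpha}b_{\dot\alpha}$. The ADHM constraint $\mu(a_\alpha,a_\beta)=0$ says that $\Delta_\alpha\tilde\Delta_\beta=\ep_{\alpha\beta}f^{-1}$. The normalized zero modes satisfy $\Delta_\alpha v=0$, $\tilde v\tilde\Delta_\alpha=0$, $\tilde vv=1$ and
\begin{equation}
v\tilde v=P\equiv1+\ep^{\alpha\beta}\tilde\Delta_\alpha f\Delta_\beta .
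\label{P}
\end{equation}
By the constraint and (\ref{equiv}), $\mu(Y\cdot a_\alpha,a_\beta)$ is antisymmetric in $\alpha,\beta$. We may therefore define
\begin{gather}
\mu(Y\cdot a_\alpha,a_\beta)=\ep_{\alpha\beta}\,LY,\qquad
H=\{h\in V:\ \mu(h,a_\alpha)=0\},
\label{L}\\
\Psi(h,h')=\tilde v\,(\tilde hfh'+\tilde h'fh)\,v .
\end{gather}
None of these formulas requires the matrix entries to commute. They remain valid with entries in the even part of $\cA$.

The ADHM theorem \cite{ADHM,CoGo,DoKr} states that $A=v^{0\dagger}dv^0$ for a numerical solution $a^0_\alpha$ of the constraint with $\tilde a^0_2=a_1^{0\dagger}$, $\tilde a^0_1=-a_2^{0\dagger}$ and $f^{-1}$ everywhere invertible. A superscript $0$ will refer to this solution. In any ASD background
\begin{equation}
\ep^{\dot\alpha\dot\beta}\nabla_{\alpha\dot\alpha}\nabla_{\beta\dot\beta}=\ep_{\alpha\beta}\Box ,
\end{equation}
where $4\Box$ is the covariant Laplacian. We need three standard facts about the background $A$, with fields in the adjoint representation (see appendix B).
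\begin{itemize}
\item[(F1)] $L^0$ is invertible on ${\rm gl}(k)$. Hence, by (\ref{L}), the map $h\mapsto(\mu(h,a^0_1),\mu(h,a^0_2))$ is onto.
\item[(F2)] $\Box^0:S^{-s}\to S^{-2-s}$ is bijective.
\item[(F3)] $h\mapsto\Psi^0(h,b_{\dot\beta})$ is an isomorphism from $H^0$ onto the space of solutions in $S^{-1-s}$ of the Dirac equation $\ep^{\dot\alpha\dot\beta}\nabla^0_{\alpha\dot\alpha}\bar\lambda_{\dot\beta}=0$.
\end{itemize}

\subsection{The covariant extension}

The data of our construction are an $x$-independent even superfield $\hat a_\alpha(\theta)\in V\otimes\cA$ with $\hat a\equiv a^0$ mod $\cJ$, and an odd connection
\begin{equation}
\cD_{\alpha I}=\partial_{\alpha I}+\Gamma_{\alpha I}(\theta),\qquad
\Gamma_{\alpha I}=(\phi^\infty_{\alpha I},\Gamma^{(k)}_{\alpha I}).
\end{equation}
We set $\cD_{\alpha\dot\alpha}=\partial_{\alpha\dot\alpha}$. The data are required to satisfy
\begin{align}
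\mu(\hat a_\alpha,\hat a_\beta)&=0,\label{C1}\\
\cD_{\alpha I}\hat a_\beta+\cD_{\beta I}\hat a_\alpha&=0.\label{C2}
\end{align}
These are finitely many polynomial equations. They are covariant under even $k\times k$ gauge transformations $g(\theta)\equiv1$ mod $\cJ$, and data related by such a $g$ are called equivalent. The linear construction is the case $\hat a_\alpha=a_\alpha+\theta^I_\alpha\cM_I$, $\Gamma=0$.

We form $\hat\Delta_\alpha$, $\hat f$ and $\hat P$ from $\hat a$. The inverse defining $\hat f$ exists because it exists modulo $\cJ$, and for the same reason $L$ is invertible on $k\times k$ matrices. Normalized zero modes are given by
\begin{equation}
\hat v=\hat Pv^0,\qquad \tv=(v^{0\dagger}\hat Pv^0)^{-1}v^{0\dagger}\hat P .
\label{frame}
\end{equation}
Indeed $\hat P-\hat v\tv$ is an idempotent with entries in $\cJ$, so it vanishes. We define the connection superfield by
\begin{equation}
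\phi_{\alpha\dot\alpha}=\tv\,\partial_{\alpha\dot\alpha}\hat v,\qquad
\phi_{\alpha I}=\tv\,(\partial_{\alpha I}+\underline\Gamma_{\alpha I})\,\hat v .
\label{conn}
\end{equation}
At large $x$ the $n\times n$ blocks of $\hat v$ and $\tv$ lie in $1+S^{-2}$, and the other blocks lie in $S^{-1}$. Thus $\phi_{\alpha\dot\alpha}\in S^{-3}$ and $\phi_{\alpha I}-\phi^\infty_{\alpha I}\in S^{-2}$, so (\ref{bc}) holds. Equivalent data give connections related by $X=\tv{}'\,{\rm diag}(1,g,g)\,\hat v$, which is an allowed gauge transformation.

To compute the curvature we first assume only (\ref{C1}). Let $\cD,\cD'$ be two even covariant derivatives with commutator $R$, and let $\nabla=\tv\circ\cD\circ\hat v$. The curvature of a projected connection is
\begin{equation}
[\nabla,\nabla']=\tv\,\bigl(\underline R+[\cD\hat P,\cD'\hat P]\bigr)\,\hat v .
\end{equation}
From (\ref{P}) we have
\[
(\cD\hat P)\hat v=\ep^{\alpha\beta}\widetilde{\hat\Delta}_\alpha\hat f(\cD\hat\Delta_\beta)\hat v,\qquad
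\tv\,\cD\hat P=\ep^{\alpha\beta}\tv(\cD\widetilde{\hat\Delta}_\alpha)\hat f\hat\Delta_\beta ,
\]
and therefore
\begin{equation}
[\nabla,\nabla']=\tv\underline R\hat v-\ep^{\alpha\beta}\Psi(\cD\hat\Delta_\alpha,\cD'\hat\Delta_\beta).
\label{master}
\end{equation}
Since $\partial_{\beta\dot\beta}\hat\Delta_\alpha=\ep_{\alpha\beta}b_{\dot\beta}$, the vector connection $\phi_{\alpha\dot\alpha}$ is ASD. If $\cD$ does not act on $x$, we also get
\begin{equation}
[\nabla,\nabla_{\beta\dot\beta}]=\Psi(\cD\hat a_\beta,b_{\dot\beta}).
\label{mixed}
\end{equation}

Now impose (\ref{C2}). It is equivalent to
\begin{equation}
\cD_{\beta\xi}\hat\Delta_\alpha=\ep_{\alpha\beta}\hat m_\xi,\qquad
\hat m_\xi=\xi^{\dot\alpha}b_{\dot\alpha}+\xi^I\hat\cM_I(\theta)
\label{hatm}
\end{equation}
for some $\hat\cM_I$. Let a subscript $u$ denote contraction with a commuting spinor $u^\alpha$. Then $\cD_{u\xi}\hat a_u=0$, so $R=[\cD_{u\xi},\cD_{u\xi'}]$ annihilates $\hat a_u$. By (\ref{L}) this gives $LR=0$. We have $R^{(n)}=0$ by the assumption on $\phi^\infty$, and hence $R=0$. So $\Gamma$ itself satisfies the super ASD condition,
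\begin{equation}
[\cD_{\alpha\xi},\cD_{\beta\xi'}]=\ep_{\alpha\beta}R(\xi,\xi').
\label{C3}
\end{equation}
Substituting (\ref{hatm}) and (\ref{C3}) into (\ref{master}), we obtain (\ref{SASD}) with
\begin{equation}
F(\xi,\xi')=\tv\,\underline R(\xi,\xi')\,\hat v-\Psi(\hat m_\xi,\hat m_{\xi'}).
\end{equation}
Every solution of (\ref{C1}) and (\ref{C2}) thus gives a super instanton.

\section{Completeness of the construction}

In this section we prove the main result.

\medskip\noindent
\emph{For every $\cN$, $C$, $A$ and $\phi^\infty$, eq.\ (\ref{conn}) is a bijection from the equivalence classes of solutions of (\ref{C1}) and (\ref{C2}) onto the gauge equivalence classes of super instantons over $A$.}
\medskip

We first recover $\hat a$ from $\phi_{\alpha\dot\alpha}$, regarding $\cA$ only as an algebra of coefficients. We then show that $\phi_{\alpha I}$ must have the form (\ref{conn}).

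\subsection{The vector connection}

Let $w_{\beta\dot\beta}\in S^{-1-s}$ solve the ASD equation linearized at $A$. This means that
$\ep^{\dot\alpha\dot\beta}\nabla^0_{\alpha\dot\alpha}w_{\beta\dot\beta}=\ep_{\alpha\beta}q$ for some $q\in S^{-2-s}$. The field $w-\nabla^0\sigma$ solves the Dirac equation for each $\beta$ exactly when $\Box^0\sigma=q$. By (F2) and (F3) there is a unique decomposition
\begin{equation}
w_{\beta\dot\beta}=\Psi^0(h_\beta,b_{\dot\beta})+\nabla^0_{\beta\dot\beta}\sigma,\qquad
h_\beta\in H^0,\quad\sigma\in S^{-s}.
\label{split}
\end{equation}
We apply such linear statements to fields with values in the finite dimensional space $\cJ^l/\cJ^{l+1}$, one component at a time.

Write $\phi[\hat a]$ for the vector connection of a solution of (\ref{C1}). If $\hat a$ and $\hat a+h$ are solutions and $h\in\cJ^l$ with $l\ge1$, then
\begin{equation}
\phi_{\beta\dot\beta}[\hat a+h]-\phi_{\beta\dot\beta}[\hat a]\equiv\Psi^0(h_\beta,b_{\dot\beta})\quad{\rm mod}\ \cJ^{l+1}.
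\label{var}
\end{equation}
Indeed, modulo $\cJ^{l+1}$ the left side is the first variation at $a^0$. This is given by (\ref{mixed}) with $\cD$ the variation $\delta$. No gauge term appears, because in the frame (\ref{frame}) we have $v^{0\dagger}\delta\hat v=v^{0\dagger}\delta\hat P\,v^0=0$.

Let $\phi$ be the vector part of a super instanton. Suppose that, after a gauge transformation, $\phi\equiv\phi[\hat a]$ mod $\cJ^l$ for an exact solution $\hat a$ of (\ref{C1}). This holds for $l=1$ with $\hat a=a^0$. Both connections are ASD, so modulo $\cJ^{l+1}$ their difference has the form (\ref{split}) with $h,\sigma\in\cJ^l$. The gauge transformation $X=1-\sigma$ removes the second term.

Since $h_\beta\in H^0$, the data $\hat a+h$ solve (\ref{C1}) modulo $\cJ^{l+1}$. By (F1), an error in (\ref{C1}) lying in $\cJ^{l'}$ can be pushed into $\cJ^{l'+1}$ by a correction of the data in $\cJ^{l'}$. Finitely many corrections give an exact solution $\hat a'\equiv\hat a+h$ mod $\cJ^{l+1}$. By (\ref{var}), $\phi\equiv\phi[\hat a']$ mod $\cJ^{l+1}$. Induction on $l$ shows that $\phi$ is gauge equivalent to some $\phi[\hat a]$.

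Next suppose that $\phi[\hat a']$ and $\phi[\hat a]$ are related by a gauge transformation $X$, and that $h=\hat a'-\hat a\in\cJ^l$. We work modulo $\cJ^{l+1}$. The constraint makes $\mu(h_\alpha,a^0_\beta)$ antisymmetric. By (\ref{L}) and (F1), a transformation $g\in1+\cJ^l$ of $\hat a'$ sets it to zero, so we may assume $h_\alpha\in H^0$. A leading term of $X-1$ of order lower than $l$ would be covariantly constant and decaying, hence zero. Thus $X=1+\sigma$ with $\sigma\in\cJ^l$, and (\ref{var}) gives
\begin{equation}
\Psi^0(h_\beta,b_{\dot\beta})\equiv\nabla^0_{\beta\dot\beta}\sigma .
\end{equation}
The uniqueness of (\ref{split}) implies $h\in\cJ^{l+1}$. By induction $\hat a'$ and $\hat a$ are equivalent.

\subsection{The spinor connection}

We now have a super instanton with $\phi_{\alpha\dot\alpha}=\phi_{\alpha\dot\alpha}[\hat a]$. Three linear properties hold in this background.

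First, $\Box\sigma=0$ with $\sigma\in S^{-s}$ implies $\sigma=0$. Second, $\Psi(h,b_{\dot\beta})=0$ with $h\in H$ implies $h=0$. These follow by applying (F2) and (F3) to the leading term in powers of $\cJ$.

Third, $\Psi(h,b_{\dot\beta})$ solves the Dirac equation for every $h\in H$. To see this, take a constant spinor $c_\beta$ and a parameter $\tau$ of the same parity as $h$, with $\tau^2=0$. Then $\hat a_\beta+\tau c_\beta h$ solves (\ref{C1}). By (\ref{mixed}), $c_\beta\Psi(h,b_{\dot\beta})$ solves the linearized ASD equation. That equation reads $c_\alpha Z_\beta+c_\beta Z_\alpha=0$ with $Z_\alpha=\ep^{\dot\alpha\dot\beta}\nabla_{\alpha\dot\alpha}\Psi(h,b_{\dot\beta})$, so $Z_\alpha=0$.

We define $\Gamma^{(k)}$ as the unique solution of
\begin{equation}
L\Gamma_{\alpha I}=-\mu(\partial_{\alpha I}\hat a_1,\hat a_2).
\label{Gamma}
\end{equation}
Differentiating (\ref{C1}) shows that $\mu(\cD_{\alpha I}\hat a_\beta,\hat a_\gamma)$ is antisymmetric in $\beta,\gamma$. So (\ref{Gamma}) is equivalent to
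\begin{equation}
\cD_{\alpha I}\hat a_\beta\in H .
\label{hor}
\end{equation}
Let $\sigma_{\alpha I}\in S^{-s}$ be the given $\phi_{\alpha I}$ minus the expression in (\ref{conn}). The mixed component of (\ref{SASD}) and eq.\ (\ref{mixed}) give
\begin{equation}
\ep_{\alpha\beta}F_{I\dot\beta}=[\nabla_{\alpha I},\nabla_{\beta\dot\beta}]
=\Psi(\cD_{\alpha I}\hat a_\beta,b_{\dot\beta})-\nabla_{\beta\dot\beta}\sigma_{\alpha I}.
\label{compare}
\end{equation}
The Jacobi identity for $\nabla_{\alpha I}$, $\nabla_{\gamma\dot1}$, $\nabla_{\gamma\dot2}$ with $\alpha\ne\gamma$ shows that $F_{I\dot\beta}$ solves the Dirac equation. So does the $\Psi$ term, by (\ref{hor}). Applying the Dirac operator to (\ref{compare}) therefore gives $\Box\sigma_{\alpha I}=0$, and $\sigma_{\alpha I}=0$. The part of (\ref{compare}) symmetric in $\alpha,\beta$ is now
\begin{equation}
\Psi(\cD_{\alpha I}\hat a_\beta+\cD_{\beta I}\hat a_\alpha,\,b_{\dot\beta})=0,
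\end{equation}
which implies (\ref{C2}). Every super instanton is thus obtained from the construction.

Finally, for any solution of (\ref{C1}) and (\ref{C2}), the tensor $\mu(\cD_{\alpha I}\hat a_\beta,\hat a_\gamma)$ is antisymmetric in all three spinor indices, so it vanishes. Hence (\ref{Gamma}) holds and $\Gamma$ is determined by $\hat a$. We have shown that the super instanton determines $\hat a$ up to equivalence. This completes the proof.

\section{The Wess-Zumino gauge and the component fields}

In this section $C=0$. Let $\cE=\theta^{\alpha I}\partial_{\alpha I}$. Following the method of \cite{HHLS,DeOg}, we use the WZ gauge
\begin{equation}
\theta^{\alpha I}\Gamma_{\alpha I}=0,\qquad\theta^{\alpha I}\phi_{\alpha I}=0,
\label{WZ}
\end{equation}
with $\phi^\infty$ taken in this gauge from the start. It is reached by solving $\cE g=-\theta^{\alpha I}\Gamma^{(k)}_{\alpha I}g$ degree by degree, and likewise for $X$. The remaining transformations are independent of $\theta$.

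\subsection{The matrix equations}

The independent components are isolated by the restriction
\begin{equation}
\iota:\quad\theta^{\alpha I}\mapsto t^\alpha\eta^I ,
\end{equation}
where $t^\alpha$ is even and $\eta^I$ is odd. It turns $\eta^I\partial_{\alpha I}$ into $\partial_\alpha=\partial/\partial t^\alpha$, and $\cE$ into $t^\alpha\partial_\alpha$.

A polynomial spinor annihilated by contraction with $t^\alpha$ is a multiple of $t_\alpha$. Moreover, contracting (\ref{C2}) with $t^\alpha t^\beta\eta^I$ and using (\ref{WZ}) gives $t^\beta\cE\,\iota\hat a_\beta=0$. We can therefore write
\begin{equation}
\eta^I\,\iota\Gamma_{\alpha I}=t_\alpha\,\chi(t),\qquad
\iota\hat a_\alpha=a_\alpha+t_\alpha\,p(t).
\label{restr}
\end{equation}
Here $\chi=\sum_j\chi_j$ and $p=\sum_jp_j$ are even. The terms $\chi_j$ and $p_j$ have degree $j$ in $t$, and degrees $j+2$ and $j+1$ respectively in $\eta$. The ${\rm gl}(n)$ part of $\chi$ is fixed by $\phi^\infty$. We put $m=p_0=\eta^I\cM_I$. We will show the following.

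\medskip\noindent
\emph{For $C=0$ and every $\cN$, the classes of super instantons over $A$ are in bijection with the solutions $(a_\alpha,p,\chi^{(k)})$, $a\equiv a^0$ mod $\cJ$, of}
\begin{gather}
\mu(a_\alpha,a_\beta)=0,\qquad\mu(a_\alpha,m)=0,\qquad L\chi_0+m\tilde m=0,
\label{M1}\\
\partial_\alpha p+\chi\cdot(a_\alpha+t_\alpha p)=0,
\label{M2}
\end{gather}
\emph{modulo $\theta$-independent transformations $g\equiv1$ mod $\cJ$. Here $L$ is formed from $a_\alpha$.}
\medskip

Introduce commuting variables $\zeta^I$ and put $Q=u^\alpha\zeta^I\partial_{\alpha I}$ and $\Gamma=u^\alpha\zeta^I\Gamma_{\alpha I}$. Eqs.\ (\ref{C3}), (\ref{C2}) and (\ref{C1}) state the vanishing of
\begin{equation}
E_2=Q\Gamma+\Gamma^2,\qquad E_1=(Q+\Gamma)\hat a_u,\qquad E_0=\mu(\hat a_u,\hat a_u).
\label{errors}
\end{equation}
For arbitrary $\Gamma$ and $\hat a$ we have the identities
\begin{equation}
QE_2+[\Gamma,E_2]=0,\quad
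(Q+\Gamma)E_1=E_2\cdot\hat a_u,\quad
QE_0+[\Gamma^{(k)},E_0]=2\mu(E_1,\hat a_u).
\label{Bianchi}
\end{equation}
For $r\ge0$, let $K^d_r$ be the space of polynomials in $(\theta,\zeta,u)$ of degree $d$ in $\zeta$ and $r+d$ in $u$. On $K^1_r$ we extend $\iota$ by $\zeta^Iw_I\mapsto\eta^I\iota w_I$. Appendix C proves the following properties of $Q$.
\begin{itemize}
\item[(K1)] Closed elements of $K^2_r$ are exact.
\item[(K2)] The closed elements of $K^0_r$ are the homogeneous polynomials of degree $r$ in $u^\alpha$ and $\theta^I_u=u^\alpha\theta^I_\alpha$. The map $\iota$ is injective on them.
\item[(K3)] A closed element of $K^1_r$ with zero restriction equals $Qw$ with $\iota w=0$. Every element of $K^1_r$ has the same restriction as some closed element.
\item[(K4)] For $\cN\le2$, closed elements of $K^1_1$ are exact.
\end{itemize}

We first show that each $\chi$ comes from exactly one $\Gamma$ in the WZ gauge with $E_2=0$. Such a $\Gamma$ has no term of degree zero in $\theta$. Suppose that its terms of degree less than $j$ have been found, so that $E_2$ starts in degree $j-1$. This leading term is closed by (\ref{Bianchi}). By (K1) it is cancelled by some term $\Gamma_{[j]}$ of degree $j$. By (K3) we can add a closed element to $\Gamma_{[j]}$ so that its restriction is the one prescribed in (\ref{restr}). We then add $Qw$ with
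\[
w=-\frac1{j+1}\theta^{\alpha I}\Gamma_{[j]\alpha I}.
\]
This enforces (\ref{WZ}), and it preserves the restriction because $\iota w\propto t^\alpha t_\alpha=0$. For uniqueness, the leading difference of two solutions equals $Qw'$ by (K3). Then (\ref{WZ}) gives $\cE w'=0$, so the difference vanishes.

Next, (\ref{restr}) gives
\begin{equation}
\iota E_1=\langle u,t\rangle\,u^\alpha\bigl[\partial_\alpha p+\chi\cdot(a_\alpha+t_\alpha p)\bigr],
\end{equation}
so (\ref{M2}) is necessary. Conversely, assume (\ref{M2}) and choose any $\hat a$ with the restriction (\ref{restr}). The leading term of $E_1$ in $\theta$ is closed by (\ref{Bianchi}) and has zero restriction. By (K3) it can be removed without changing $\iota\hat a$. Repeating this step gives $E_1=0$. The resulting $\hat a$ is unique, since the leading difference of two choices is closed and has zero restriction, and so vanishes by (K2).

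Once $E_1=0$, the leading term of $E_0$ is a closed element of $K^0_2$. By (K2), $E_0$ vanishes if and only if $\iota E_0$ vanishes through second order in $t$. Eq.\ (\ref{M2}) gives $p_1=-\chi_0\cdot a_t$. Once the term of order zero vanishes we may use (\ref{L}), and the expansion reads
\begin{equation}
\iota E_0=\mu(a_u,a_u)+2\langle u,t\rangle\mu(a_u,m)
+2\langle u,t\rangle^2(L\chi_0+m\tilde m)+O(t^3).
\label{E0}
\end{equation}
The three terms give (\ref{M1}). Together with section 3, this proves the statement.

It is useful to eliminate $p$. A polynomial one-form in $t$ vanishes if its contraction with $t^\alpha$ and its curl both vanish. Hence (\ref{M2}) is equivalent to
\begin{gather}
p=m-\sum_{j\ge0}\frac1{j+1}\,\chi_j\cdot a_t ,
\label{p}\\
\ep^{\beta\alpha}\,\partial_\beta\chi_j\cdot a_\alpha=(j+1)\sum_{i=0}^{j-1}\chi_i\cdot p_{j-1-i},
\qquad1\le j\le\cN-2 .
\label{tower}
\end{gather}
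Applying $\mu(\,\cdot\,,a_\gamma)$ to the left side of (\ref{tower}) gives $-L\partial_\gamma\chi_j$. Thus all the $\chi_j^{(k)}$ are determined recursively by $a$ and $m$. The remaining components of (\ref{tower}) are the full set of obstructions to extending the fermion zero modes to an exact solution.

\subsection{The zero modes and the component fields}

Let $\Delta_\alpha$, $f$, $v$ and $\tilde v$ denote the values at $\theta=0$. The second condition in (\ref{WZ}) is $\tv\,\cE\hat v=0$. Since $\hat v=\hat P\hat v$, it gives
\begin{equation}
\cE\hat v=(\cE\hat P)\,\hat v ,
\end{equation}
which determines $\hat v$ from $v$ degree by degree. For $\cN=1$ the solution is the zero mode of \cite{ATW1}.

Only the restriction of $\hat v$ is needed for the component fields, and it has a closed form. Omitting the symbol $\iota$, we claim that
\begin{equation}
\hat f=(f^{-1}+p\tilde\Delta_t)^{-1},\qquad
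\hat v=v-\tilde\Delta_t\hat fp\,v,\qquad
\tv=\tilde v+\tilde v\,\tilde p\hat f\Delta_t .
\label{closed}
\end{equation}
Indeed $\hat\Delta_\alpha=\Delta_\alpha+t_\alpha p$, so $\hat\Delta_t=\Delta_t$. The constraint then gives
\[
\hat\Delta_\alpha\tilde\Delta_t=t_\alpha\hat f^{-1},\qquad
\Delta_t\widetilde{\hat\Delta}_\alpha=-t_\alpha\hat f^{-1}.
\]
These identities yield the formula for $\hat f$ and both zero mode equations. The normalization follows from $\Delta_tv=0$, $\tilde v\tilde\Delta_t=0$ and $\Delta_t\tilde\Delta_t=0$. Finally $\cE\hat v$ has $\tilde\Delta_t$ as a left factor, so $\tv\,\cE\hat v=0$.

Using $\tv\tilde\Delta_\alpha=-t_\alpha\tv\tilde p$, we find from (\ref{conn})
\begin{equation}
\eta^I\phi_{\alpha I}=t_\alpha\Phi,\qquad
\Phi=\tv\,\bigl(\underline\chi\,\hat v+\tilde p\hat fp\,v\bigr).
\label{Phi}
\end{equation}
The gauge field is $\tilde v\,dv$, and the gauginos are $\Psi(\cM_I,b_{\dot\alpha})$. The other fields of the multiplet \cite{DeOg} are the $\eta$-coefficients of
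\begin{equation}
W_{\alpha_1\dots\alpha_j}=\nabla_{(\alpha_1\eta}\cdots\nabla_{\alpha_j)\eta}F(\eta,\eta)\big|_{\theta=0},
\qquad0\le j\le\cN-2 .
\end{equation}
By (\ref{Phi}), $F(\eta,\eta)$ restricts to $\partial_1(t_2\Phi)-\partial_2(t_1\Phi)=-(2+\cE)\Phi$. Along a ray in the $t$-plane, covariant derivatives are ordinary derivatives. Therefore
\begin{equation}
\sum_j\frac1{j!}\,t^{\alpha_1}\cdots t^{\alpha_j}W_{\alpha_1\dots\alpha_j}=-(2+\cE)\,\Phi .
\label{fields}
\end{equation}
The lowest term, $W=-2\tilde v(\underline\chi_0+\tilde mfm)v$, is the known scalar field \cite{DKM,Review}. The higher terms give the spinors of the opposite chirality, the additional spin one field of the $\cN=4$ theory, and all fields of higher spin.

\subsection{Special cases}

For $\cN=2$ there are no equations (\ref{tower}). Every solution of the bosonic and fermionic ADHM constraints extends uniquely, and we recover the data of \cite{DKM}.

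For $\cN=3,4$ write $\chi_1=t^\alpha\psi_\alpha$ and $\chi_2=\frac12t^\alpha t^\beta D_{\alpha\beta}$. Eq.\ (\ref{tower}) becomes
\begin{align}
\ep^{\beta\alpha}\psi_\beta\cdot a_\alpha&=2\chi_0\cdot m,\label{j1}\\
\ep^{\beta\alpha}D_{\beta\gamma}\cdot a_\alpha&=3\bigl(\psi_\gamma\cdot m-\chi_0\cdot(\chi_0\cdot a_\gamma)\bigr),\label{j2}
\end{align}
where the second equation is absent for $\cN=3$.

For $\cN=4$ the equations come from an action. The invariant symplectic form
\[
\Omega(h,h')=\tr\bigl(\omega\tilde\omega'-\omega'\tilde\omega+B^{\dot1}B'^{\dot2}-B^{\dot2}B'^{\dot1}\bigr)
\]
satisfies $\Omega(Y\cdot h,h')=\Omega(Y\cdot h',h)$, and this equals $\tr\,Y\mu(h,h')$ for $Y\in{\rm gl}(k)$. Consider
\begin{align}
S=\int d^4\eta\,\Bigl[&\,\Omega(\chi_0\cdot m,m)-\Omega(\chi_0\cdot a_1,\chi_0\cdot a_2)\nonumber\\
&-\ep^{\beta\alpha}\Omega(\psi_\beta\cdot a_\alpha,m)
+\tfrac16\ep^{\beta\alpha}\ep^{\gamma\kappa}\Omega(D_{\beta\gamma}\cdot a_\alpha,a_\kappa)\Bigr].
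\label{action}
\end{align}
Varying the ${\rm gl}(k)$ parts of $D$, $\psi$ and $\chi_0$ gives the three equations (\ref{M1}). Varying $m$ gives (\ref{j1}), and varying $a$ gives (\ref{j2}).

For $\phi^\infty=0$, imposing the constraints and eliminating $\chi_0$ leaves
\[
S=-\int d^4\eta\,\tr\bigl[m\tilde m\,L^{-1}(m\tilde m)\bigr].
\]
Up to normalization this is the four-fermion action of \cite{DHKMV}, and (\ref{action}) is its D-instanton form with auxiliary variables. There it arises as an effective action at leading order in the coupling. We have shown that its critical points with $a\equiv a^0$ are exactly the super instantons of the self-dual $\cN=4$ theory, to all orders in the fermionic moduli.

For $k=1$ and $\phi^\infty=0$ the equations can be solved for all $\cN$. Put $\omega_\alpha\tilde\omega_\beta=\ep_{\alpha\beta}\rho^2$. The general solution of the fermionic constraint is
\begin{equation}
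m=c^\alpha a_\alpha+c^{\dot\alpha}b_{\dot\alpha}+(\nu,\tilde\nu,0,0),\qquad
\nu\tilde\omega_\alpha=0=\omega_\alpha\tilde\nu ,
\label{one}
\end{equation}
where $c^\alpha$, $c^{\dot\alpha}$, $\nu$ and $\tilde\nu$ are even and linear in $\eta$. Then $m\tilde m=\nu\tilde\nu$ and $\chi_0=-\nu\tilde\nu/2\rho^2$. The components of (\ref{j1}) transverse to $\omega_\alpha$ and $\tilde\omega_\alpha$ require
\begin{equation}
(\nu\tilde\nu)\,\nu=0,\qquad(\nu\tilde\nu)\,\tilde\nu=0 .
\label{cubic}
\end{equation}
For $\cN=4$ this reflects the known lifting of these modes \cite{BVN,Review}. Conversely, (\ref{cubic}) implies $\chi_0^2=0$ and $\chi_0\cdot m=c^\alpha\chi_0\cdot a_\alpha$. Then (\ref{tower}) is solved by
\[
\chi_j=(-1)^j(j+1)(c^\alpha t_\alpha)^j\chi_0 .
\]
So (\ref{cubic}) is the only obstruction at charge one, for every $\cN$.

\section{Comparison with the linear construction}

Throughout this section $\phi^\infty=0$.

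\subsection{Ordinary superspace}

We show that \emph{for $C=0$ a super instanton comes from the linear construction if and only if $m\tilde m=0$.} Linear data have $\chi=0$, so (\ref{M1}) gives $m\tilde m=0$. Conversely, $m\tilde m=0$ gives $\chi_0=0$, and then $\chi=0$ by the recursion following (\ref{tower}). Hence $\Gamma=0$, and $\hat a$ is linear in $\theta$ by (K2).

The condition is automatic for $\cN=1$, since $m\tilde m$ is quadratic in $\eta$. It is also automatic for $(n,k)=(2,1)$, since then $\nu=0$ in (\ref{one}). We now show that it fails for some super instanton in every other case with $n\ge2$.

It suffices to find $a^0$ and $h_1,h_2\in H^0$ with $\mu(h_1,h_2)\ne0$. Given these, take two generators $\vartheta_1,\vartheta_2$ of $\Lambda$ and put
\begin{equation}
a=a^0,\qquad m=\eta^1\vartheta_1h_1+\eta^2\vartheta_2h_2,\qquad\chi=\chi_0=-L^{-1}(m\tilde m).
\end{equation}
These data have $m\tilde m\ne0$. They solve (\ref{tower}) for every $\cN\ge2$, because only two of the $\eta$'s occur.

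Let $e_{ij}$ denote matrix units. For $n\ge3$, take an ${\rm SU}(2)$ instanton embedded in the first two colours. Then $h_1=(e_{13},0,0,0)$ and $h_2=(0,e_{31},0,0)$ lie in $H^0$, and $\mu(h_1,h_2)=e_{11}$.

For $n=2$ and $k\ge2$, take 't~Hooft data. The matrices $B_\alpha^{\dot\alpha}$ are diagonal with distinct centres $x_i$, and $\omega_\alpha\tilde\omega_\beta=\ep_{\alpha\beta}\rho\rho^{\rm T}$ for a column $\rho$ of positive numbers. For $h_2=(e_{11}\omega_1,\tilde\omega_1e_{11},M^{\dot1},M^{\dot2})$ we have
\begin{equation}
\mu(a^0_\alpha,h_2)=\ep_{\alpha1}[\rho\rho^{\rm T},e_{11}]
+[B^{\dot1}_\alpha,M^{\dot2}]-[B^{\dot2}_\alpha,M^{\dot1}].
\end{equation}
The diagonal entries vanish. Setting an off-diagonal entry to zero gives two linear equations for $M^{\dot\alpha}_{ij}$ with determinant $\pm|x_i-x_j|^2$. So we can arrange $h_2\in H^0$, and then $M^{\dot1}_{12}$ and $M^{\dot2}_{12}$ are not both zero. The elements $(0,0,e_{11},0)$ and $(0,0,0,e_{11})$ also lie in $H^0$. Their pairings with $h_2$ are $[e_{11},M^{\dot2}]$ and $-[e_{11},M^{\dot1}]$, so one of them can serve as $h_1$.

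\subsection{Non(anti)commutative superspace}

Now let $C\ne0$. The derivatives $\partial_{\alpha I}$ preserve each $\cJ^l$ and act on $\cJ^l/\cJ^{l+1}$ as in the undeformed case.

For $\cN=1$, eq.\ (\ref{C3}) says that $\{\cD_\alpha,\cD_\beta\}=0$, and (\ref{Gamma}) shows that $\Gamma\in\cJ$. If $\Gamma\in\cJ^l$, then $\partial_\alpha\Gamma_\beta+\partial_\beta\Gamma_\alpha\in\cJ^{l+1}$, where now $\partial_\alpha=\partial/\partial\theta^\alpha$. By the Poincar\'e lemma in $\theta$, a transformation $g\in1+\cJ^l$ moves $\Gamma$ into $\cJ^{l+1}$. We can thus set $\Gamma=0$. Eq.\ (\ref{C2}) then forces $\hat a_\alpha=a_\alpha+\theta_\alpha\cM$, and (\ref{C1}) is the deformed constraint of \cite{ATW2}. Hence \emph{the construction of \cite{ATW2} gives all the deformed super instantons, for every $n$ and $k$.}

For $\cN=2$ we show that \emph{no fermion zero mode is obstructed, whatever the matrix $C$.} Start from $\Gamma=0$ and $\hat a_\alpha=a^0_\alpha+\theta^I_\alpha\cM_I$ with arbitrary odd $\cM_I\in H^0\otimes\Lambda$. The quantities (\ref{errors}) then lie in $\cJ^2$.

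Suppose that they lie in $\cJ^l$, and work modulo $\cJ^{l+1}$. The identities (\ref{Bianchi}) still hold. The effect of a correction in $\cJ^l$ is given by linearizing at $(a^0,0)$, which does not involve $C$. First, $E_2$ is closed, so by (K1) a correction of $\Gamma$ removes it. Then $E_1$ is closed, and by (K4) a correction of $\hat a$ removes it. Then $E_0$ is closed, so by (K2) it is a quadratic form in $u^\alpha$ and $\theta^I_u$.

By (F1), its $uu$ and $u\theta_u$ terms are removed by a correction $\delta\hat a_\alpha=h_\alpha+\theta^I_\alpha h_I$, which leaves $E_1$ and $E_2$ unchanged. For the $\theta_u^1\theta_u^2$ term we use the solution of $E_2=E_1=0$ built in section 4.1 from $a^0$, $m=0$ and an arbitrary $\chi_0\in{\rm gl}(k)$, taken to first order in $\chi_0$. By (\ref{E0}) it changes $\iota E_0$ by $2\langle u,t\rangle^2L^0\chi_0$, so (F1) lets us cancel this term too. All three quantities now lie in $\cJ^{l+1}$. After finitely many steps we reach an exact solution that agrees with the starting data modulo $\cJ^2$.

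\section{Conclusions and discussion}

We have shown that eqs.\ (\ref{C1}) and (\ref{C2}) classify the framed ${\rm U}(n)$ super instantons for every $\cN$ and every deformation matrix $C$. On ordinary superspace they reduce to the matrix equations (\ref{M1}) and (\ref{M2}), and the component fields follow from (\ref{closed})--(\ref{fields}). The linear construction covers exactly the locus $m\tilde m=0$. The classification does not depend on the exponent $s$ in (\ref{bc}). In particular, every super instanton has a gauge in which $\phi_{\alpha\dot\alpha}=O(|x|^{-3})$ and $\phi_{\alpha I}-\phi^\infty_{\alpha I}=O(|x|^{-2})$.

Two limits of these results should be noted. For $\cN=4$ they concern the self-dual theory, and we make no claim about exact solutions of the full $\cN=4$ equations. For $C\ne0$ and $\cN\ge2$ the classification is finite and algebraic, but we have not brought it to a form as short as (\ref{M2}), because $\iota$ does not respect the star product. It would be interesting to find such a form and compare it with D-instanton actions in Ramond-Ramond backgrounds.

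\appendix

\section{Notation and conventions}

We take $\ep_{12}=\ep^{12}=1$ for both kinds of spinor index, and
\begin{equation}
t_\alpha=\ep_{\alpha\beta}t^\beta,\qquad\langle u,t\rangle=u^\alpha t_\alpha,\qquad
a_u=u^\alpha a_\alpha,\qquad\Delta_t=t^\alpha\Delta_\alpha .
\end{equation}
The undotted indices of $x$ and $\theta$ are lowered in the same way. Euclidean space is given by $x^{2\dot2}=(x^{1\dot1})^*$ and $x^{1\dot2}=-(x^{2\dot1})^*$, with $|x|^2=\det x$. Symmetrization has unit weight. The argument $\eta$ in $\nabla_{\alpha\eta}$ and $F(\eta,\eta)$ means $\xi=(0,\eta^I)$.

Derivatives act from the left. For $C\ne0$ we identify $\cA$ with polynomials in $\theta$ by antisymmetric ordering. Gauge transformations act by $\phi\mapsto X^{-1}\phi X+X^{-1}\partial X$. Our $x$ is the chiral coordinate called $y$ in \cite{ATW1}, and our $\phi$ has the opposite sign to the one used there.

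\section{Linear operators in the instanton background}

For (F1), let $Y\in{\rm gl}(k)$ and write $a^0_1=(\omega,\tilde\omega,B^{\dot1},B^{\dot2})$. The reality condition gives
\begin{equation}
\tr\,Y^\dagger L^0Y=\|Y\omega\|^2+\|\tilde\omega Y\|^2+\sum_{\dot\alpha}\|[Y,B^{\dot\alpha}]\|^2 .
\end{equation}
Suppose that this vanishes for some $Y\ne0$. The row space of $Y$ is then annihilated by $\omega$ and preserved by the $B^{\dot\alpha}$. These commute on it, because $\omega\tilde\omega+[B^{\dot1},B^{\dot2}]=0$. A common eigenvector is annihilated by $\Delta_1(x)$ at some point $x$. This contradicts the invertibility of $f^{-1}=\Delta_1\Delta_1^\dagger$.

For (F2), if $\Box^0\sigma=0$ then $|\sigma|^2$ is subharmonic, so a decaying $\sigma$ vanishes. By Kato's inequality the Green function of the covariant Laplacian is bounded in norm by $1/(4\pi^2|x-x'|^2)$. For $0<s<2$ it therefore maps a source of order $|x|^{-2-s}$ to a solution of order $|x|^{-s}$. The bounds on derivatives follow from interior elliptic estimates on rescaled annuli.

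For (F3) we use the known result that $h\mapsto\Psi^0(h,b_{\dot\beta})$ identifies $H^0$ with the $2nk$-dimensional space of square integrable adjoint zero modes \cite{CGT,Review}. These modes lie in $S^{-3}$. Conversely, let $\bar\lambda\in S^{-1-s}$ be a zero mode, and cut it off inside a large ball. Since $A=O(|x|^{-3})$, it solves the flat Dirac equation with a source of order $|x|^{-4-s}$. By Liouville's theorem it is the convolution of this source with the flat kernel, which is of order $|x|^{-3}$. Hence $\bar\lambda=O(|x|^{-3})$, and it is square integrable.

\section{The cohomology of $Q$}

The complexes $(K_r,Q)$ are the Koszul complexes underlying the Eagon-Northcott family of resolutions \cite{Ei}. We give the short computation that we need.

Fix the total degree $j$ in $\theta$ and $\zeta$. At a fixed $u\ne0$, $Q$ is the exterior derivative in $\cN$ of the $2\cN$ odd coordinates, and it annihilates the other $\cN$, the $\theta^I_u$. The Poincar\'e lemma therefore gives a finite exact sequence of vector bundles on the projective line with homogeneous coordinates $u^\alpha$:
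\begin{equation}
0\to{\textstyle\bigwedge^j}\mathbb C^{\cN}\otimes{\cal O}(r-j)\to
{\textstyle\bigwedge^j}[\theta]\otimes{\cal O}(r)\to
{\textstyle\bigwedge^{j-1}}[\theta]\otimes{\rm Sym}^1[\zeta]\otimes{\cal O}(r+1)\to\cdots .
\end{equation}
For $r\ge0$, the terms after the first have no higher cohomology, and their global sections form $K_r$. Hence
\begin{equation}
H^d(K_r,Q)=\bigoplus_j{\textstyle\bigwedge^j}\mathbb C^{\cN}\otimes H^d\bigl(\mathbb{CP}^1,{\cal O}(r-j)\bigr).
\label{coh}
\end{equation}
The summand vanishes for $d\ge2$, for $d=0$ unless $j\le r$, and for $d=1$ unless $r+2\le j\le\cN$. This proves (K1), (K4) and the first part of (K2). The second part of (K2) follows from $\iota\theta^I_u=\langle u,t\rangle\eta^I$.

For (K3), note that $Q$ commutes with ${\rm GL}(\cN)$. Split $K_r$ into the part that is totally antisymmetric in the indices $I$ and the sum of the other isotypic parts. By (\ref{coh}) the second part is an exact complex. It is annihilated by $\iota$, since polynomials in $\eta$ contain only antisymmetric representations.

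On the first part $\iota$ is injective for $d=0,1$, because a coefficient antisymmetric in the indices $I$ is symmetric in the spinor indices of the $\theta$'s. Thus the second part is exactly the kernel of $\iota$ in these degrees, which gives the first statement of (K3). The first part has no elements with $d=2$, since the $\zeta$'s commute. Its elements with $d=1$ are therefore closed, which gives the second statement.

\begin{thebibliography}{99}

\bibitem{ADHM}
M.~F.~Atiyah, N.~J.~Hitchin, V.~G.~Drinfeld and Yu.~I.~Manin,
``Construction of instantons,'' Phys.\ Lett.\ A {\bf 65} (1978) 185.

\bibitem{CoGo}
E.~Corrigan and P.~Goddard,
``Construction of instanton and monopole solutions and reciprocity,''
Annals Phys.\ {\bf 154} (1984) 253.

\bibitem{DoKr}
S.~K.~Donaldson and P.~B.~Kronheimer,
``The Geometry of Four-Manifolds,'' Oxford University Press, 1990.

\bibitem{Review}
N.~Dorey, T.~J.~Hollowood, V.~V.~Khoze and M.~P.~Mattis,
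``The calculus of many instantons,''
Phys.\ Rept.\ {\bf 371} (2002) 231 [arXiv:hep-th/0206063].

\bibitem{Sem}
A.~M.~Semikhatov, ``The supersymmetric instanton,''
Phys.\ Lett.\ B {\bf 120} (1983) 171.

\bibitem{Vo}
I.~V.~Volovich, ``Superselfduality for supersymmetric Yang-Mills theory,''
Phys.\ Lett.\ B {\bf 123} (1983) 329.

\bibitem{Si}
W.~Siegel, ``Super multi-instantons in conformal chiral superspace,''
Phys.\ Rev.\ D {\bf 52} (1995) 1042 [arXiv:hep-th/9412011].

\bibitem{LeSa}
O.~Lechtenfeld and C.~S\"amann,
``Matrix models and D-branes in twistor string theory,'' arXiv:hep-th/0511130.

\bibitem{ATW1}
T.~Araki, T.~Takashima and S.~Watamura,
``On a superfield extension of the ADHM construction and $\cN=1$ super instantons,''
JHEP {\bf 0508} (2005) 065 [arXiv:hep-th/0506112].

\bibitem{Sei}
N.~Seiberg,
``Noncommutative superspace, $\cN=1/2$ supersymmetry, field theory and string theory,''
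JHEP {\bf 0306} (2003) 010 [arXiv:hep-th/0305248].

\bibitem{ATW2}
T.~Araki, T.~Takashima and S.~Watamura,
``Instantons in $\cN=1/2$ super Yang-Mills theory via deformed super ADHM construction,''
arXiv:hep-th/0510088.

\bibitem{BFPL}
M.~Bill\'o, M.~Frau, I.~Pesando and A.~Lerda,
``$\cN=1/2$ gauge theory and its instanton moduli space from open strings in R-R background,''
JHEP {\bf 0405} (2004) 023 [arXiv:hep-th/0402160].

\bibitem{Sa}
C.~S\"amann,
``Aspects of twistor geometry and supersymmetric field theories within superstring theory,''
arXiv:hep-th/0603098, section VII.8.3.

\bibitem{DKM}
N.~Dorey, V.~V.~Khoze and M.~P.~Mattis,
``Multi-instanton calculus in $\cN=2$ supersymmetric gauge theory II: Coupling to matter,''
arXiv:hep-th/9607202;
``Supersymmetry and the multi-instanton measure,'' arXiv:hep-th/9708036.

\bibitem{DHKMV}
N.~Dorey, T.~J.~Hollowood, V.~V.~Khoze, M.~P.~Mattis and S.~Vandoren,
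``Multi-instanton calculus and the AdS/CFT correspondence in $\cN=4$ superconformal field theory,''
arXiv:hep-th/9901128.

\bibitem{BVN}
A.~V.~Belitsky, S.~Vandoren and P.~van Nieuwenhuizen,
``Yang-Mills and D-instantons,'' arXiv:hep-th/0004186.

\bibitem{FKS}
J.~M.~Figueroa-O'Farrill, C.~K\"ohl and B.~Spence,
``Supersymmetric Yang-Mills, octonionic instantons and triholomorphic curves,''
arXiv:hep-th/9710082.

\bibitem{DeOg}
C.~Devchand and V.~Ogievetsky,
``Interacting fields of arbitrary spin and $\cN>4$ supersymmetric self-dual Yang-Mills equations,''
arXiv:hep-th/9606027.

\bibitem{Si4}
W.~Siegel, ``$\cN=2(4)$ string theory is self-dual $\cN=4$ Yang-Mills theory,''
Phys.\ Rev.\ D {\bf 46} (1992) R3235 [arXiv:hep-th/9205075].

\bibitem{HHLS}
J.~Harnad, J.~Hurtubise, M.~L\'egar\'e and S.~Shnider,
``Constraint equations and field equations in supersymmetric $\cN=3$ Yang-Mills theory,''
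Nucl.\ Phys.\ B {\bf 256} (1985) 609.

\bibitem{CGT}
E.~Corrigan, P.~Goddard and S.~Templeton,
``Instanton Green functions and tensor products,''
Nucl.\ Phys.\ B {\bf 151} (1979) 93.

\bibitem{Ei}
D.~Eisenbud, ``Commutative Algebra with a View Toward Algebraic Geometry,''
Springer, 1995, appendix A2.6.

\end{thebibliography}
\end{document}
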